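\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tw}{tw}
\def\inv{^{-1}}
\def\str#1{\langle#1\rangle}
\def\V{\mathbf V}
\def\N{\mathbf N}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\cC{\mathcal C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Acyclicity of automorphism groups]
{On acyclicity of the automorphism groups of relatively free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F28, 20J05; Secondary: 08B20, 20E05, 20J06}
\maketitle

\section{Introduction}

Consider the group $\Gamma=\Sym(\Omega)$ of all permutations of an infinite set. By a theorem of de la Harpe and McDuff \cite{HaMc} it is {\it acyclic}, that is,
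\begin{equation}\label{acyc}
H_q(\Gamma;\Z)=0\quad\text{for all }q\ge1
\end{equation}
(all groups are regarded as discrete). In degree one this says that $\Gamma$ is perfect, and degree two adds that all central extensions of $\Gamma$ split. The same paper proves \eqref{acyc} for the general linear groups of infinite-dimensional vector spaces. Sergiescu and Tsuboi \cite{SeTs} proved it for the homeomorphism group of the Cantor set, which is the automorphism group of the countably infinite free Boolean algebra. In all three cases $\Gamma$ is the automorphism group of a free algebra of infinite rank in some variety.

The question of how much such groups have in common with $\Sym(\Omega)$ was taken up by Tolstykh \cite{To} after Bergman's work \cite{Berg} on the width of symmetric groups. Tolstykh calls a variety a {\it BMN-variety} if, whenever a free algebra $F$ of infinite rank is a free product $U_1*U_2*W$ of three copies of itself, the group $\Gamma=\Aut(F)$ is generated by
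\begin{equation}\label{stabs}
\Delta_1=\Gamma_{(U_1),\{U_2*W\}}\quad\text{and}\quad
\Delta_2=\Gamma_{(U_2),\{U_1*W\}}.
\end{equation}
Here round brackets indicate a set fixed pointwise, and braces a set fixed setwise. He shows that $\Gamma$ is then perfect, and that the nilpotent groups of class at most $c$ form a BMN-variety. Perfectness also follows from the small index property \cite{BrRom,To2}, which Bryant and Evans \cite{BrEv} established for the free group of countably infinite rank. We know of no earlier computation of the higher homology of $\Aut(F)$ for a free group or a polynomial ring $F$ of infinite rank. The much smaller group $\bigcup_n\Aut(F_n)$, where $F_n$ is the free group of rank $n$, is far from acyclic: by Galatius's theorem \cite{Gal} it has the homology of the finitary symmetric group.

A related property is {\it bounded acyclicity}, the vanishing of the bounded cohomology $H^q_b(\Gamma;\R)$ for all $q\ge1$. The first non-amenable examples are due to Matsumoto and Morita \cite{MaMo}. Andritsch \cite{An} proved it for the homeomorphism group of the Cantor set, and general criteria with many further examples are given in \cite{FLM,CFLM,FMN}.

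Our main result is that no condition on the variety is needed for either property.
\begin{quote}\it
The automorphism group of a free algebra of any infinite rank in any variety is acyclic and boundedly acyclic.
\end{quote}
Moreover, every $q$-cycle of the bar complex bounds a chain at most $c_q$ times as long, where $c_q$ depends neither on the variety nor on the rank (Theorems \ref{Main} and \ref{Uniform}). This applies to free groups, free solvable and free Burnside groups, polynomial rings, free associative and Lie algebras, free modules over arbitrary rings, and free lattices. We obtain the same conclusions for $\Out(F)$, where $F$ is a free group of infinite rank.

The known proofs of \eqref{acyc} go back to Mather \cite{Mather}. One reduces to subgroups of small support, and kills their homology by means of infinitely many commuting conjugates. In a variety the obvious candidates for such subgroups are those in \eqref{stabs}. We show, however, that for a free group they do not even generate $\Gamma$: {\it the variety of all groups is not a BMN-variety} (Theorem \ref{NotBMN}).

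We complement this with a positive result on generation. An automorphism $\alpha$ of a free group with basis $X$ is {\it bounded} if the lengths of the words $\alpha x$ and $\alpha\inv x$, $x\in X$, are bounded. Solitar conjectured that the bounded automorphisms are generated by the simultaneous elementary Nielsen transformations; see Cohen's paper \cite{Co} of 1973, which treats words of length at most three, and the list of problems in \cite{BoSi}. The abelian and nilpotent analogues were studied by Macedo\'nska-Nosalska \cite{Mac} and by Burns and Pi \cite{BuPi}. We prove that {\it Solitar's conjecture is true} (Theorem \ref{Solitar}).

Section 2 contains the algebra needed for the main result. We call a tuple of automorphisms regular if it defines a free action of a free group on a basis, with as many orbits as possible. The key fact, Lemma \ref{Key}, is that automorphisms fixing half of a basis become regular when multiplied by suitable permutations. In Section 3 we prove acyclicity by induction on the degree, for all varieties at once. The generality is essential to the argument even when $F$ is a free group, because the stabilizers that occur are automorphism groups of free algebras of {\it other} varieties. Section 4 treats outer automorphisms and the uniform bounds. Section 5, which is independent of the others, proves the two results on generation by working with trees and graphs.

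\section{Bases and regular tuples in free algebras}

Let $\V$ be a variety of algebras with finitary operations; the language may have any cardinality. Throughout this section $F$ is a free algebra of $\V$ of infinite rank $\kappa$, and $\Gamma=\Aut(F)$. We write $\str E$ for the subalgebra generated by $E$.

We use the following standard facts. All bases of $F$ have cardinality $\kappa$. Let $B$ be a basis. Every element of $F$ lies in $\str E$ for some finite $E\subseteq B$. For any $E\subseteq B$ the algebra $\str E$ is free on $E$, we have $\str E\cap B=E$, and replacing $E$ by another basis of $\str E$ turns $B$ into another basis of $F$. Finally, the union of a chain of sets, each of which freely generates a subalgebra, freely generates a subalgebra.

A {\it moiety} of an infinite set $B$ is a subset $Y$ with $|Y|=|B\setminus Y|$. By a {\it moietous system} we mean a moiety of some basis of $F$. A subset of cardinality $\kappa$ of a moietous system is again a moietous system, and any bijection between moietous systems extends to an automorphism of $F$.

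\begin{Lem}\label{Shrink}
For any moietous systems $Y_1,\dots,Y_m$ there are subsets $Y_i'\subseteq Y_i$ of cardinality $\kappa$ whose union is a moietous system.
\end{Lem}

\begin{proof}
It suffices to find a basis $B$ with $|B\cap Y_i|=\kappa$ for all $i$. Indeed, a recursion of length $\kappa$ then gives pairwise disjoint sets $Y_0'\subseteq B$ and $Y_i'\subseteq B\cap Y_i$ of cardinality $\kappa$, and $Y'_1\cup\dots\cup Y'_m$ is a moiety of $B$. Choose bases $B_i\supseteq Y_i$, and let $\{x_\xi:\xi<\kappa\}$ generate $F$.

Suppose first that $\kappa=\aleph_0$. Call a finite set {\it primitive} if it is contained in a basis. Let $S$ be a finite subset of a basis $C$, and take a finite $E\subseteq B_i$ with $S\subseteq\str E$. We claim that $S\cup\{b\}$ is primitive for every $b\in B_i\setminus E$. A bijection $B_i\to B_i\setminus\{b\}$ which is the identity on $E$ induces an isomorphism $\theta:F\to\str{B_i\setminus\{b\}}$ fixing $S$ pointwise. Then $\theta C\cup\{b\}$ is a basis of $F$ containing $S\cup\{b\}$, as claimed.

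Thus a primitive set can be enlarged by a new element of any given $Y_i$. By adding finitely many elements of a basis containing it, we can also make it generate a subalgebra containing any given $x_n$. So there is a chain of primitive sets $S_n$ with $x_n\in\str{S_n}$ and $|S_n\cap Y_i|\ge n$ for all $i$. Its union is the required basis.

Now let $\kappa>\aleph_0$. Call a subalgebra $A$ {\it adapted} if $A=\str{A\cap B_i}$ for all $i$. A subalgebra generated by adapted subalgebras is adapted. Every finite set lies in a countably generated adapted subalgebra: express its elements in each of the bases $B_i$, adjoin the letters used, and repeat $\omega$ times. A subalgebra generated by fewer than $\kappa$ elements contains fewer than $\kappa$ elements of each $B_i$. We can therefore construct a continuous chain $(A_\xi:\xi<\kappa)$ of adapted subalgebras, starting from $A_0=\str\varnothing$, such that $A_\xi$ is generated by at most $|\xi|+\aleph_0$ elements, $x_\xi\in A_{\xi+1}$, and $A_{\xi+1}\setminus A_\xi$ meets every $Y_i$.

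Let $\xi\mapsto i(\xi)$ take each of the values $1,\dots,m$ exactly $\kappa$ times, and put
$$
C_\xi=B_{i(\xi)}\cap(A_{\xi+1}\setminus A_\xi).
$$
The set $C_\xi$ extends one basis of $A_\xi$, and hence every basis of $A_\xi$, to a basis of $A_{\xi+1}$. By induction $\bigcup_{\eta<\xi}C_\eta$ is a basis of $A_\xi$. Hence $B=\bigcup_{\xi<\kappa}C_\xi$ is as required.
\end{proof}

\begin{Rem}
The use of the isomorphism $\theta$ is borrowed from Bryant and Roman'kov \cite[Lemma 2.1]{BrRom}; see also \cite[Lemma 2.3]{To2}.
\end{Rem}

Let $\Phi_p$ be the free group of rank $p\ge0$ with a fixed basis. The $\V$-algebras equipped with an action of $\Phi_p$ by automorphisms form a variety $\V_p$: one adds unary operations for the $p$ generators and their inverses. The free algebra of $\V_p$ on a set $J$ is the free algebra of $\V$ on $\Phi_p\times J$, with $\Phi_p$ acting by left translations on the first coordinate.

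\medskip
{\bf Definition.} A tuple $(\tau_1,\dots,\tau_p)\in\Gamma^p$ is {\it regular} if $(F;\tau_1,\dots,\tau_p)$ is a free algebra of rank $\kappa$ of $\V_p$.
\medskip

Equivalently, the action of $\Phi_p$ defined by the tuple preserves some basis of $F$ and is free on it, with $\kappa$ orbits.

\begin{Lem}\label{Reg}
{\rm (i)} The regular $p$-tuples form exactly one orbit of $\Gamma$ under simultaneous conjugation.

{\rm (ii)} The centralizer of a regular $p$-tuple is the automorphism group of a free algebra of rank $\kappa$ of $\V_p$.

{\rm (iii)} If $\tau$ is a regular $p$-tuple and $w_1,\dots,w_r$ freely generate a subgroup of $\Phi_p$, then $(w_1(\tau),\dots,w_r(\tau))$ is regular.
\end{Lem}

\begin{proof}
Regular tuples exist since $|\Phi_p\times\kappa|=\kappa$. An isomorphism $(F;\tau)\to(F;\tau')$ is the same as an element of $\Gamma$ conjugating $\tau$ to $\tau'$, which gives (i) and (ii). For (iii), the restriction of a free action to a subgroup is free and has at least as many orbits.
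\end{proof}

The next lemma takes the place of commuting conjugates. Note that the automorphisms in it need not preserve any free factor complementary to $\str Y$.

\begin{Lem}\label{Key}
Let $Y$ be a moietous system and $A$ a finite subset of $\Gamma_{(Y)}$. Then $\Gamma$ has a free subgroup $\Phi$ of countably infinite rank such that the tuple
$$
(\alpha_1u_1,\dots,\alpha_pu_p)
$$
is regular whenever $\alpha_1,\dots,\alpha_p\in A$ and $u_1,\dots,u_p$ freely generate a subgroup of $\Phi$.
\end{Lem}

\begin{proof}
Let $Y$ be a moiety of the basis $X$, and enumerate $D=X\setminus Y$ without repetitions as $\{d_\xi:\xi<\kappa\}$. Choose finite sets $E_\xi\subseteq X$ with $\alpha d_\xi\in\str{E_\xi}$ for all $\alpha\in A$. Partition $Y$ into sets $P$ and $P_\xi$ $(\xi<\kappa)$, all of cardinality $\kappa$. Since $|\bigcup_{\xi\le\eta}E_\xi|<\kappa$ for $\eta<\kappa$, there are countably infinite sets $O_\eta\subseteq P_\eta$ such that
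\begin{equation}\label{avoid}
E_\xi\cap O_\eta=\varnothing\quad\text{whenever }\xi\le\eta.
\end{equation}
The sets $\{d_\eta\}\cup O_\eta$ are disjoint, and the rest of $X$ is infinite because it contains $P$. So a free group $\Phi$ of countably infinite rank can be made to act freely on $X$ with each $\{d_\eta\}\cup O_\eta$ as an orbit. This embeds $\Phi$ in $\Gamma$.

Take $\alpha_i$ and $u_i$ as in the statement and put $\Psi=\str{u_1,\dots,u_p}$. The elements of $D$ lie in distinct $\Psi$-orbits, so there is a set $J\supseteq D$ of representatives for the $\Psi$-orbits on $X$. Clearly $|J|=\kappa$. We show that $(F;\alpha_1u_1,\dots,\alpha_pu_p)$ is free on $J$ in $\V_p$.

Let $M\in\V_p$, and let $\Psi$ act on $M$ so that $u_i$ is the $i$th distinguished automorphism. A homomorphism $f:F\to M$ of $\V$-algebras is given by an arbitrary function $X\to M$. It is a homomorphism of $\V_p$-algebras if and only if $f\alpha_iu_i=u_if$ for all $i$, that is,
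\begin{equation}\label{equiv}
f(u_i\inv x)=u_i\inv f(\alpha_ix)\qquad(x\in X,\ 1\le i\le p).
\end{equation}
We must show that \eqref{equiv} has exactly one solution with prescribed values on $J$.

Fix $j\in J$ and write $\varphi(w)=w\inv f(wj)$ for $w\in\Psi$. If $w\ne1$, then $wj\in Y$ is fixed by every $\alpha_i$. So the equations \eqref{equiv} with $x\in\Psi j$ say precisely that
$$
\varphi(u_i\inv)=f(\alpha_ij),\qquad \varphi(u_i\inv w)=\varphi(w)\quad(w\ne1).
$$
The pairs $\{w,u_i\inv w\}$ are the edges of a tree on $\Psi$. When the $p$ edges $\{1,u_i\inv\}$ are removed, this tree falls into $p+1$ components: the reduced words ending in $u_i\inv$, for each $i$, and all the remaining words. Hence \eqref{equiv} is equivalent to the system
\begin{equation}\label{rec}
f(wj)=
\begin{cases}
w\,f(\alpha_ij)&\text{if $w$ ends in }u_i\inv,\\
w\,f(j)&\text{if $w=1$ or $w$ ends in some }u_i,
\end{cases}
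\end{equation}
where $j\in J$ and $w$ runs over the reduced words.

If $j\notin D$, then $\alpha_ij=j$, and \eqref{rec} determines $f$ on $\Psi j$ from $f(j)$. If $j=d_\xi$, the right-hand side of \eqref{rec} depends only on $f(d_\xi)$ and the values of $f$ on $E_\xi$. By \eqref{avoid}, each element of $E_\xi$ lies in $D$, or in $\Psi j'$ with $j'\in J\setminus D$, or in $\Psi d_\eta$ with $\eta<\xi$. Thus \eqref{rec} is a definition of $f$ on the orbits $\Psi d_\xi$ by recursion on $\xi$. It has one and only one solution for each function $J\to M$.
\end{proof}

\begin{Rem}
Like the generic tuples of \cite{HHLS,BrEv}, regular tuples of a given length are all conjugate. They require no topology on $\Gamma$, and we know their centralizers.
\end{Rem}

\section{Acyclicity}

Let $\cC$ be the class of all groups isomorphic to Cartesian products
\begin{equation}\label{prod}
G=\prod_{\lambda\in\Lambda}\Aut(F_\lambda),
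\end{equation}
where each $F_\lambda$ is a free algebra of infinite rank in some variety. The varieties and the ranks may depend on $\lambda$. Allowing products costs almost nothing and will give the uniform bounds of Section 4. Homology has integer coefficients.

By a {\it complex} we mean a set $K$ of nonempty finite tuples, its {\it simplices}, which is closed under passing to nonempty subtuples. Repeated entries are allowed. The chain complex $C_*(K)$ is freely generated by the simplices and has the usual boundary map. If a group $G$ acts on $K$ through an action on the vertices, we write $H_*(K/G)$ for the homology of the complex of coinvariants $C_*(K)_G$, which is freely generated by the orbits of simplices.

We recall the properties of equivariant homology $H^G_*(K)=H_*(G,C_*(K))$ that we need \cite[Chapter VII, \S\S5, 7]{Brown}. It is natural in the pair $(G,K)$ and commutes with directed unions of invariant subcomplexes. There is a natural map $H_*^G(K)\to H_*(G)$, which is an isomorphism if $K$ is acyclic. Finally, there is a spectral sequence
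$$
E^1_{p,r}=\bigoplus_\sigma H_r(G_\sigma)\ \Longrightarrow\ H^G_{p+r}(K),
\qquad E^2_{p,0}=H_p(K/G),
$$
where $\sigma$ runs over representatives of the orbits of $p$-simplices.

\begin{Lem}\label{SS}
Let $q\ge1$, and let $G$ be transitive on the vertices of $K$. Suppose that $H_q(K/G)=0$, and that $H_r(G_\sigma)=0$ for all simplices $\sigma$ and all $0<r<q$. Then, for any vertex $v$, the groups $H_q^G(K)$ and $H_q(G_v)$ have the same image in $H_q(G)$.
\end{Lem}

\begin{proof}
All terms $E^2_{p,q-p}$ with $p>0$ vanish, so the edge map $H_q(G_v)\to H^G_q(K)$ is onto.
\end{proof}

We attach two complexes to a free algebra $F$ of infinite rank $\kappa$.

\begin{itemize}
\item The vertices of $K(F)$ are the injective maps $\kappa\to F$ whose image is a moietous system. A tuple of vertices is a simplex if the union of their images is a moietous system. The images may overlap.
\item The vertices of $L(F)$ are the automorphisms of $F$. A tuple $(g_0,\dots,g_p)$ is a simplex if $(g_0\inv g_1,\dots,g_0\inv g_p)$ is regular.
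\end{itemize}

By Lemma \ref{Reg}\,(iii), $L(F)$ is a complex. For the deletion of $g_0$ one uses that $a_1\inv a_2,\dots,a_1\inv a_p$ freely generate a subgroup if $a_1,\dots,a_p$ do.

For a group $G$ as in \eqref{prod}, let $K$ be the product of the complexes $K(F_\lambda)$: its vertices are the families of vertices, and a tuple is a simplex if it is one in every coordinate. Define $L$ from the $L(F_\lambda)$ in the same way, so that the vertex set of $L$ is $G$. The group $G$ acts on $K$ by composition, and $G\times G$ acts on the vertices of $L$ by $(a,b)g=agb\inv$.

\begin{Prop}\label{K}
{\rm (i)} $G$ is transitive on the vertices of $K$, and the stabilizer of every simplex belongs to $\cC$.

{\rm (ii)} $K$ is acyclic, and $H_q(K/G)=0$ for all $q\ge1$.
\end{Prop}

\begin{proof}
Orbits and stabilizers in $K$ are the products of those in the factors, and all the constructions below can be made in each coordinate separately. We therefore describe them for one algebra $F$.

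(i) Transitivity holds because bijections between moietous systems extend to automorphisms. The stabilizer of a simplex has the form $\Gamma_{(Y)}$, where $Y$ is a moiety of a basis $X$. Add to the language a constant for each element of $Y$, imposing no new identities. In the resulting variety $F$ is free on $X\setminus Y$, and its automorphism group is $\Gamma_{(Y)}$.

(ii) Let $z$ be a cycle of the augmented chain complex of $K$, and let $V$ be the finite set of vertices occurring in it. By Lemma \ref{Shrink} we can choose for each $v\in V$ a vertex $v'$, whose image is contained in that of $v$, so that every tuple of the vertices $v'$ is a simplex. If $(v_0,\dots,v_p)$ is a simplex with entries in $V$, then so is
$$
(v_0,\dots,v_i,v_i',\dots,v_p')\qquad(0\le i\le p),
$$
since the union of the images can only shrink and still has cardinality $\kappa$. The alternating sum of these tuples is the usual prism operator. It shows that $z$ is homologous to its image under $v\mapsto v'$. That image lies in the complex of all tuples of the vertices $v'$, which is acyclic. Hence $z$ is a boundary.

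Two simplices $(v_0,\dots,v_p)$ and $(w_0,\dots,w_p)$ lie in the same orbit if and only if
$$
v_i(\xi)=v_j(\eta)\iff w_i(\xi)=w_j(\eta)\qquad\text{for all }i,j,\xi,\eta.
$$
Every simplex $(v_0,\dots,v_p)$ extends to a simplex $(v,v_0,\dots,v_p)$ in which the image of $v$ is disjoint from the other images. By the criterion just given, the orbit of the extension depends only on the orbit of the original simplex. We obtain an operator $s$ on $C_*(K)_G$ with $\partial s+s\partial=\mathrm{id}$ in positive degrees.
\end{proof}

\begin{Prop}\label{L}
The group $G\times G$ acts on $L$, transitively on the simplices of each dimension. All stabilizers belong to $\cC$, and the stabilizer of the vertex $1$ is the diagonal subgroup. Moreover, $H_q(L/(G\times G))=0$ for all $q\ge1$.
\end{Prop}

\begin{proof}
The element $(a,b)$ conjugates the tuple $(g_0\inv g_i)_i$ by $b$, so it preserves $L$. Any simplex can be moved to one with $g_0=1$. By Lemma \ref{Reg}\,(i) the diagonal subgroup is transitive on such simplices of a given dimension. The stabilizer of $(1,g_1,\dots,g_p)$ consists of the pairs $(b,b)$ with $b$ centralizing $g_1,\dots,g_p$, and it belongs to $\cC$ by Lemma \ref{Reg}\,(ii). Finally, the complex of coinvariants is
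$$
\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ 1\ }\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ 1\ }\cdots.\qedhere
$$
\end{proof}

We do not need $L$ to be acyclic. It is enough that it carries the homology classes coming from a vertex stabilizer of $K$.

\begin{Prop}\label{Carry}
Let $S\le G$ be the stabilizer of a vertex of $K$, and let $G$ act on $L$ by left multiplication. Then the image of $H_q(S)$ in $H_q(G)$ is contained in the image of $H_q^G(L)$.
\end{Prop}

\begin{proof}
We use Milnor's infinite join. Let $E$ be the complex with vertex set $S\times\N$ whose simplices are the tuples
\begin{equation}\label{join}
((s_0,n_0),\dots,(s_p,n_p)),\qquad n_0<\dots<n_p.
\end{equation}
The group $S$ acts on it by left multiplication. Any finite set of simplices can be coned off by a vertex $(1,n)$ with $n$ large, so $E$ is acyclic and $H_q^S(E)=H_q(S)$. A given class $y\in H_q(S)$ therefore comes from $H_q^S(E_0)$, where $E_0$ is an invariant subcomplex with finitely many orbits of simplices.

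The set $A$ of all elements $s_0\inv s_i$ arising from the simplices \eqref{join} of $E_0$ is finite. We have $S=\prod_\lambda\Aut(F_\lambda)_{(Y_\lambda)}$ for certain moietous systems $Y_\lambda$. Apply Lemma \ref{Key} to the projection of $A$ to each factor, and choose $t_0,t_1,\ldots\in G$ whose $\lambda$-coordinates form a basis of the free group so obtained, for every $\lambda$. Consider the $S$-equivariant map
$$
S\times\N\to G,\qquad(s,n)\mapsto st_n.
$$
For a simplex \eqref{join} of $E_0$ put $\alpha_i=s_0\inv s_i\in A$ and $u_i=t_{n_i}t_{n_0}\inv$. Then
$$
(s_0t_{n_0})\inv(s_it_{n_i})=t_{n_0}\inv(\alpha_iu_i)t_{n_0}\qquad(1\le i\le p).
$$
As the $n_i$ are distinct, $u_1,\dots,u_p$ freely generate a subgroup in every coordinate. By Lemma \ref{Key} the displayed tuple is regular in every coordinate. So our map takes $E_0$ into $L$, and the map $H_q^S(E_0)\to H_q(G)$ factors through $H_q^G(L)$.
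\end{proof}

\begin{Th}\label{Main}
Every group in $\cC$ is acyclic. In particular, the automorphism group of a free algebra of infinite rank in any variety is acyclic.
\end{Th}

\begin{proof}
Let $q\ge1$, and assume that $H_r$ vanishes on all groups of $\cC$ for $0<r<q$. For $q=1$ this assumption is empty. Take $G\in\cC$ and $z\in H_q(G)$.

By Proposition \ref{K} we have $H_q^G(K)=H_q(G)$, and Lemma \ref{SS} shows that $z$ comes from the stabilizer of a vertex of $K$. By Proposition \ref{Carry} it comes from $H_q^G(L)$. Define $\iota,\delta:G\to G\times G$ by $\iota(g)=(g,1)$ and $\delta(g)=(g,g)$. The commutative square
$$
\begin{array}{ccc}
H_q^G(L)&\longrightarrow&H_q^{G\times G}(L)\\
\downarrow&&\downarrow\\
H_q(G)&\xrightarrow{\ \iota_*\ }&H_q(G\times G)
\end{array}
$$
shows that $\iota_*z$ comes from $H_q^{G\times G}(L)$. By Proposition \ref{L}, Lemma \ref{SS} applies to the action of $G\times G$ on $L$. Hence
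$$
\iota_*z=\delta_*y\quad\text{for some }y\in H_q(G).
$$
Projecting to the first factor gives $z=y$, and projecting to the second gives $0=y$. Thus $H_q(G)=0$.
\end{proof}

\section{Outer automorphisms and uniform bounds}

Theorem \ref{Main} applies to many objects which are not presented as free algebras. By a {\it copower} of an object $P$ of a category we mean the coproduct of a nonempty family of copies of $P$.

\begin{Prop}\label{Copower}
Let $P$ be an object of a locally small category in which the copowers of $P$ exist, and let $Q=\coprod_{i\in I}P$ with $I$ infinite. Suppose that every morphism $P\to Q$ factors through the copower over a finite subset of $I$. Then $\Aut(Q)\in\cC$.
\end{Prop}

\begin{proof}
Put $F=\Hom(P,Q)$, and let $e_i\in F$ be the coprojections. Every morphism $t$ from $P$ to its $n$th copower defines an operation
$$
(f_1,\dots,f_n)\mapsto[f_1,\dots,f_n]\circ t
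$$
on $F$, where $[f_1,\dots,f_n]$ is the morphism with components $f_k$. By assumption the $e_i$ generate the algebra $F$. Composition with an endomorphism of $Q$ is an endomorphism of $F$, and for any family $(f_i)_{i\in I}$ in $F$ exactly one endomorphism of $Q$ takes each $e_i$ to $f_i$. It follows that $Q$ and $F$ have isomorphic endomorphism monoids, and that every relation between the $e_i$ is an identity of $F$.

If $|F|=1$, then $\Aut(Q)$ is trivial and is an empty product \eqref{prod}. Otherwise the $e_i$ are distinct, and $F$ is free on them in the variety it generates.
\end{proof}

For example, the free product of infinitely many copies of any finitely generated group has an acyclic automorphism group.

\begin{Th}\label{Out}
Let $F$ be a relatively free group of infinite rank with trivial centre, for instance a free group. Then $\Out(F)$ is acyclic, and so is any Cartesian product of such groups.
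\end{Th}

\begin{proof}
For an epimorphism $G\to\bar G$ and $k\ge0$, let $G_k$ be the group of those tuples in $G^{k+1}$ whose entries have the same image in $\bar G$. We claim that $\bar G$ is acyclic if all the $G_k$ are. Consider the double complex $C_n(G_k)$, with the bar differential in one direction and the alternating sum of the maps deleting an entry in the other. For fixed $n$ it is the direct sum, over the fibres of $G^n\to\bar G^n$, of the chain complexes of all tuples in a fibre. So it resolves $C_n(\bar G)$, and the total homology is $H_*(\bar G)$. For fixed $k$ the homology is $\Z$, concentrated in degree $0$, and the induced maps between these copies of $\Z$ are alternately $0$ and $1$. So the total homology is that of a point, which proves the claim.

The formation of $G_k$ commutes with Cartesian products. By Theorem \ref{Main} it is therefore enough to show that $G_k\in\cC$ for the epimorphism $\Aut(F)\to\Out(F)$. Since the centre of $F$ is trivial, $G_k\cong F^k\rtimes\Aut(F)$.

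Consider the category of tuples $(H;T_1,\dots,T_k)$, where $H$ is a group of the given variety and each $T_i$ is a nonempty set with a simply transitive right action of $H$. A morphism is a group homomorphism together with $k$ compatible maps of sets. Write $\widehat H$ for $(H;H,\dots,H)$. If $F(Z)$ is the relatively free group on $Z$, then $\widehat{F(Z)}$ represents the functor
$$
(H;T_1,\dots,T_k)\mapsto H^Z\times T_1\times\dots\times T_k.
$$
Let $P$ be this object for $|Z|=1$. For a set $I$ with an element $0$ there is a natural bijection $T_i^I\cong T_i\times H^{I\setminus\{0\}}$. Hence
$$
\coprod_IP=\widehat{F(Z_I)},\qquad Z_I=I\sqcup\bigl((I\setminus\{0\})\times\{1,\dots,k\}\bigr).
$$
If $|I|$ is the rank of $F$, this object is isomorphic to $\widehat F$. A morphism from $P$ to it is given by $k+1$ words, so it factors through a finite copower. By Proposition \ref{Copower}, $\Aut(\widehat F)\in\cC$. An automorphism of $\widehat F$ consists of some $\varphi\in\Aut(F)$ and $k$ maps $x\mapsto a_i\varphi(x)$ with $a_i\in F$. Thus $\Aut(\widehat F)\cong F^k\rtimes\Aut(F)$.
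\end{proof}

The {\it norm} $\|z\|$ of a chain in the bar complex $C_*(G)$ is the sum of the absolute values of its coefficients. The estimate below is an integral form of the uniform boundary condition, which Matsumoto and Morita \cite{MaMo} introduced in order to pass from acyclicity to bounded acyclicity.

\begin{Th}\label{Uniform}
There are absolute constants $c_1,c_2,\ldots$ with the following property. Let $G$ be a group in $\cC$, or one of the groups in Theorem {\rm\ref{Out}}, and let $q\ge1$. Then every cycle $z\in C_q(G)$ is the boundary of a chain of norm at most $c_q\|z\|$. Furthermore, $H_b^q(G;\R)=0$.
\end{Th}

\begin{proof}
Each of the two classes consists of acyclic groups and is closed under Cartesian products. We treat them separately, using only these properties.

First, for all $q,N\ge1$ there is $M$ such that every $q$-cycle of norm at most $N$, in any group of the class, bounds a chain of norm at most $M$. Otherwise we find groups $G^{(m)}$ and cycles
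$$
z_m=\sum_{j=1}^{N_m}\varepsilon_{mj}\sigma_{mj},\qquad
N_m\le N,\quad\varepsilon_{mj}=\pm1,\quad\sigma_{mj}\in(G^{(m)})^q,
$$
for which the least norm of a bounding chain tends to infinity. After passing to a subsequence, the number $N_m$, the signs $\varepsilon_{mj}=\varepsilon_j$, and the pattern of equalities between the faces of the $\sigma_{mj}$ do not depend on $m$. The families $\sigma_j=(\sigma_{mj})_m$ then give a cycle $\sum_j\varepsilon_j\sigma_j$ of the group $\prod_mG^{(m)}$. It is the boundary of some chain $b$. The projections of $b$ bound the cycles $z_m$ and have norm at most $\|b\|$, a contradiction.

Next we construct homomorphisms $s_q:C_q(G)\to C_{q+1}(G)$ such that
\begin{equation}\label{contr}
\partial s_q+s_{q-1}\partial=\mathrm{id},\qquad\|s_qz\|\le c_q\|z\|\qquad(q\ge1).
\end{equation}
Put $s_0=0$ and $c_0=0$. For a generator $\sigma$ of $C_q(G)$ the chain $\sigma-s_{q-1}\partial\sigma$ is a cycle: for $q=1$ because $\partial$ vanishes on $C_1(G)$, and for $q>1$ by induction. Its norm is at most $1+(q+1)c_{q-1}$. By the preceding paragraph it bounds a chain of norm at most some constant $c_q$, and we let $s_q\sigma$ be such a chain. This gives \eqref{contr}, and $z=\partial s_qz$ for every $q$-cycle $z$.

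Finally, if $f$ is a bounded real $q$-cocycle, then $f=(f\circ s_{q-1})\circ\partial$ by \eqref{contr}, and the cochain $f\circ s_{q-1}$ is bounded.
\end{proof}

\section{Generation of automorphisms of free groups}

From now on $F$ is an absolutely free group with basis $X$.

\begin{Th}\label{NotBMN}
Let $F=U_1*U_2*W$, where the three factors have the same infinite rank $\kappa$. Then the subgroups $\Delta_1,\Delta_2$ of \eqref{stabs} do not generate $\Aut(F)$. Hence the variety of all groups is not a BMN-variety.
\end{Th}

\begin{proof}
We use a twisting number, in the spirit of Clay and Pettet \cite{ClPe}. Let $F$ act on a tree $T$ without inversions and with trivial edge stabilizers. Suppose that $c\in F$ is hyperbolic, with repelling and attracting ends $\xi^-$ and $\xi^+$, and that $g$ does not commute with $c$. Then $g\xi^+\ne\xi^\pm$. For otherwise $gcg\inv$ would agree with $c$ or $c\inv$ on a ray, and so be equal to it, whereas a nontrivial element of a free group is not conjugate to its inverse. Let $p(g)$ be the centre of the tripod with ends $\xi^-,\xi^+,g\xi^+$. It lies on the axis of $c$.

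For $g,h$ not commuting with $c$, let $\tw_T(c,g,h)$ be the signed distance from $p(h)$ to $p(g)$, measured towards $\xi^+$ and divided by the translation length of $c$. Since $p(cg)=cp(g)$,
\begin{equation}\label{shift}
\tw_T(c,c^Ng,h)=N+\tw_T(c,g,h)\qquad(N\in\Z).
\end{equation}

Let $T_1$ and $T_2$ be the Bass--Serre trees of $U_1*(W*U_2)$ and $(U_1*W)*U_2$. Both are obtained by collapsing edges from the Bass--Serre tree $T_0$ of the segment of groups with vertex groups $U_1,W,U_2$ and trivial edge groups. Write $\tw_i$ for $\tw_{T_i}$. If $c$ is hyperbolic in both $T_1$ and $T_2$, then
\begin{equation}\label{close}
|\tw_1(c,g,h)-\tw_2(c,g,h)|\le1.
\end{equation}
Indeed, $c$ is hyperbolic in $T_0$, and there $p(g)$ lies between $c^np(h)$ and $c^{n+1}p(h)$ for some integer $n$. A collapse maps geodesics monotonically onto geodesics. So it takes the axes of $c$ and of its conjugates to their axes, and the centres of our tripods to the corresponding centres. Hence $\tw_1(c,g,h)$ and $\tw_2(c,g,h)$ both lie in $[n,n+1]$.

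An element $\gamma\in\Delta_i$ preserves the two factors defining $T_i$. It therefore induces an automorphism of $T_i$ which carries the action of each $g\in F$ to that of $\gamma g$, whence
\begin{equation}\label{invar}
\tw_i(\gamma c,\gamma g,\gamma h)=\tw_i(c,g,h).
\end{equation}

Now let $\alpha=\gamma_k\cdots\gamma_1$ with $\gamma_j\in\Delta_1\cup\Delta_2$, and put $\beta_j=\gamma_j\cdots\gamma_1$ for $0\le j\le k$. The elements $c$ for which some $\beta_jc$ fixes a vertex of $T_1$ or $T_2$ lie in conjugates of finitely many proper free factors. Their images in $(F/[F,F])\otimes\Q$ lie in finitely many proper subspaces. So there is $c$ such that all the $\beta_jc$ are hyperbolic in both trees. For this $c$, \eqref{close} and \eqref{invar} give
\begin{equation}\label{bound}
|\tw_1(\alpha c,\alpha g,\alpha h)-\tw_1(c,g,h)|\le2k
\end{equation}
for all $g,h$ not commuting with $c$.

It remains to construct an automorphism which violates \eqref{bound} for every $c$ and $k$. For each $c\ne1$ choose $h_c$ not commuting with $c$. Well-order $X$ in type $\kappa$, and choose distinct letters $x_{c,n}\in X$ $(c\ne1,\ n\in\N)$ so that $x_{c,n}$ comes after all the letters of $c$ and $h_c$. Define $\alpha$ by recursion along $X$, putting
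$$
\alpha x_{c,n}=(\alpha c)^{N(c,n)}x_{c,n}
$$
and fixing all other letters. Whatever the exponents, induction shows that $\alpha$ is an automorphism of the subgroup generated by each initial segment of $X$, and so of $F$. In particular, $\alpha c$ is a nontrivial word in the letters preceding $x_{c,n}$, and does not commute with $x_{c,n}$.

When we reach $x_{c,n}$, the elements $\alpha c$ and $\alpha h_c$ are already known. If $c$ and $\alpha c$ are hyperbolic in $T_1$, then \eqref{shift} lets us choose $N(c,n)$ with
$$
\tw_1(\alpha c,\alpha x_{c,n},\alpha h_c)-\tw_1(c,x_{c,n},h_c)>n.
$$
Otherwise put $N(c,n)=0$. The resulting $\alpha$ is not in $\str{\Delta_1,\Delta_2}$.
\end{proof}

We pass to bounded automorphisms; the rank of $F$ is now arbitrary. An {\it elementary transformation} of a basis $B$ is one of the following operations:
\begin{itemize}
\item inverting all elements of some subset of $B$;
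\item given a partition $B=B_1\sqcup B_2$, replacing each $b\in B_1$ by $by_b$, where $y_b\in B_2$ may depend on $b$.
\end{itemize}
An automorphism is {\it elementary} if it permutes $X$ or performs one of these operations on $X$. An elementary transformation turns a basis $\beta X$ into $\beta\varepsilon X$ with $\varepsilon$ elementary. So if the set $\alpha X$ is obtained from $X$ by $m$ elementary transformations, then $\alpha$ is a product of $m+1$ elementary automorphisms.

Let $\Theta$ be a connected graph with a base vertex $o$, and let $T$ be a spanning tree. Write $p_w$ for the path in $T$ from $o$ to $w$. For an oriented edge $e$ from $w$ to $w'$ put $g(e)=p_w\,e\,p_{w'}\inv$. The elements $g(e)$ with $e\notin T$ give a basis of $\pi_1(\Theta,o)$, defined up to inversions. The {\it depth} of $w$ in $T$ is the length of $p_w$, and the last edge of $p_w$ is the {\it parent edge} of $w$.

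\begin{Lem}\label{Trees}
Suppose that all vertices have depth at most $r$ in each of two spanning trees $T,T'$. Then the basis given by $T'$ is obtained from that given by $T$ by a number of elementary transformations bounded in terms of $r$ alone.
\end{Lem}

\begin{proof}
Let $S$ be a subtree of $T'$ containing $o$. Assign to each vertex of $S$ other than $o$ its parent edge in $T'$, and to each vertex outside $S$ its parent edge in $T$. Following these edges always leads to $o$, so they form a spanning tree $T_S$. We have $T_{\{o\}}=T$ and $T_{T'}=T'$. Enlarge $S$ from $\{o\}$ to $T'$ in at most $r^2$ steps. At each step add the set $V$ of all vertices having a given depth in $T'$ and a given depth in $T$, proceeding in increasing order of the depth in $T'$. It suffices to examine one step.

For $v\in V$ let $e_v$ and $e_v'$ be its parent edges in $T$ and $T'$, oriented towards $v$. The edge $e_v'$ starts in $S$. Let $D_v$ consist of $v$ and its descendants in $T_S$. The path from $v$ to $o$ in $T_S$ follows $T$ until it reaches $S$ and then stays in $S$, so it contains no other vertex of $V$. Hence the sets $D_v$ are disjoint from one another and from $S$, and none of them contains the initial vertex of any $e_u$, $u\in V$.

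Let $p_w,g(e)$ refer to the tree before the step and $p'_w,g'(e)$ to the tree after it. Put $y_v=g(e'_v)$. This is $1$ if $e_v=e'_v$, and otherwise it is an element of the old basis, up to inversion. Up to homotopy, $p'_w=y_vp_w$ for $w\in D_v$, and $p'_w=p_w$ for all other $w$. Consequently $g'(e_v)=y_v\inv$, and for every edge $e$ lying in neither tree
$$
g'(e)=a\,g(e)\,b\inv\quad\text{with }a,b\in\{1\}\cup\{y_v:v\in V\}.
$$
Thus the step inverts the basis elements $y_v$, and multiplies each remaining basis element on either side by at most one $y_v^{\pm1}$. This takes two simultaneous multiplications and at most three simultaneous inversions.
\end{proof}

\begin{Th}[Solitar's conjecture]\label{Solitar}
For every $\ell$ there is $M$, independent of the rank of $F$, such that each $\alpha\in\Aut(F)$ with
$$
|\alpha x|\le\ell\quad\text{and}\quad|\alpha\inv x|\le\ell\qquad(x\in X)
$$
is a product of at most $M$ elementary automorphisms. Hence the group of bounded automorphisms of $F$ is generated by the elementary ones.
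\end{Th}

\begin{proof}
We use Stallings folds \cite{St}, performing infinitely many at a time. Let $R$ be the rose with petals $X$. Let $\Theta_0$ be the subdivided rose whose petals spell the words $\alpha x$, with its natural map to $R$. Subdivide every edge of both graphs once more, and colour the old vertices white and the midpoints black.

We consider connected based graphs $\Theta$ with a map to $R$ which takes edges to edges and induces an isomorphism of fundamental groups. The map colours the vertices of $\Theta$ and identifies $\pi_1(\Theta,o)$ with $F$. The {\it defect} of $\Theta$ is the supremum of the distances between vertices of the universal cover $\widetilde\Theta$ that have the same image in $\widetilde R$.

Every vertex of $\Theta_0$ is within distance $\ell$ of $o$. Suppose that two vertices of $\widetilde\Theta_0$ have the same image, and lie within distance $\ell$ of the lifts $g\tilde o$ and $h\tilde o$ of $o$. Then $g\inv h$ has length at most $\ell$ in the basis $X$, and so at most $\ell^2$ in the basis $\alpha X$. Hence the defect of $\Theta_0$ is at most $d=2\ell^3+2\ell$.

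Call two edges of $\Theta$ equivalent if they have the same white end and the same image in $R$. The {\it white fold} of $\Theta$ is the graph $\Theta'$ obtained by identifying all equivalent edges, together with their black ends. The {\it black fold} is defined symmetrically.

To analyse a white fold, introduce a graph $\Theta^*$ whose vertices are those of $\Theta$ together with the equivalence classes $C$ of edges. Join $C$ to the common white end of its members by one edge, a {\it stem}. For each $e\in C$ join $C$ to the black end of $e$ by an edge, a {\it twig}. The stems form disjoint stars, and collapsing these gives $\Theta$. Collapsing each component of the union of the twigs gives $\Theta'$. The two resulting maps $\Theta^*\to R$ are homotopic relative to $o$, by sliding each vertex $C$ along the image of its edges. Since the first is injective on $\pi_1$, the twigs contain no circuit. So both collapses are homotopy equivalences, and $\Theta'\to R$ again induces an isomorphism.

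Assume that $\Theta$ has defect at most $d$ and that all its vertices are within distance $\ell$ of $o$. The same then holds for $\Theta'$, because the maps $\Theta\to\Theta'$ and $\widetilde\Theta\to\widetilde\Theta'$ are onto and do not increase distances. A reduced path of twigs between black vertices gives a reduced path of the same length in $\Theta$, whose image in $R$ is a null-homotopic loop. So the components of the forest of twigs have diameter at most $d+2$.

Choose spanning trees of depth at most $\ell$ in $\Theta$ and $\Theta'$. Their preimages are spanning trees of $\Theta^*$ of depth at most $(\ell+1)(d+3)$, and each gives the same basis of $F$ as the tree it comes from. By Lemma \ref{Trees}, either of these two bases is obtained from the other by a number of elementary transformations bounded in terms of $\ell$. The same argument applies to a black fold.

Finally, a white fold followed by a black fold lowers a positive defect. Indeed, if two distinct vertices of $\widetilde\Theta$ have the same image in the tree $\widetilde R$, then the geodesic between them contains two consecutive edges with the same image. Whichever colour their common vertex has, they are identified after the two folds.

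So at most $2d$ folds lead from $\Theta_0$ to a graph $\Theta$ of defect $0$. Then $\widetilde\Theta$ embeds in $\widetilde R$ as a subtree containing the orbit of the base vertex, and therefore $\Theta=R$. Every spanning tree of $R$ gives the basis $X$, and every spanning tree of $\Theta_0$ gives $\alpha X$. Hence $\alpha X$ is obtained from $X$ by a number of elementary transformations bounded in terms of $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} K. Andritsch, {\it Bounded cohomology of groups acting on Cantor sets}, arXiv:2210.00459.

\bibitem{Berg} G. M. Bergman, {\it Generating infinite symmetric groups}, Bull. London Math. Soc. 38 (2006), 429--440.

\bibitem{BoSi} O. Bogopolski and W. Singhof, {\it Generalized presentations of infinite groups, in particular of $\Aut(F_\omega)$}, arXiv:1107.1332.

\bibitem{Brown} K. S. Brown, {\it Cohomology of groups}, Springer, 1982.

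\bibitem{BrEv} R. M. Bryant and D. M. Evans, {\it The small index property for free groups and relatively free groups}, J. London Math. Soc. (2) 55 (1997), 363--369.

\bibitem{BrRom} R. M. Bryant and V. A. Roman'kov, {\it The automorphism groups of relatively free algebras}, J. Algebra 209 (1998), 713--723.

\bibitem{BuPi} R. G. Burns and L. Pi, {\it Generators for the bounded automorphisms of infinite-rank free nilpotent groups}, Bull. Austral. Math. Soc. 40 (1989), 175--187.

\bibitem{CFLM} C. Campagnolo, F. Fournier-Facio, Y. Lodha and M. Moraschini, {\it An algebraic criterion for the vanishing of bounded cohomology}, arXiv:2311.16259.

\bibitem{ClPe} M. Clay and A. Pettet, {\it Relative twisting in Outer space}, J. Topol. Anal. 4 (2012), 173--201.

\bibitem{Co} R. Cohen, {\it Classes of automorphisms of free groups of infinite rank}, Trans. Amer. Math. Soc. 177 (1973), 99--120.

\bibitem{FLM} F. Fournier-Facio, C. L\"oh and M. Moraschini, {\it Bounded cohomology and binate groups}, arXiv:2111.04305.

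\bibitem{FMN} F. Fournier-Facio, N. Monod and S. Nariman, with an appendix by A. Kupers, {\it The bounded cohomology of transformation groups of Euclidean spaces and discs}, arXiv:2405.20395.

\bibitem{Gal} S. Galatius, {\it Stable homology of automorphism groups of free groups}, Ann. of Math. (2) 173 (2011), 705--768.

\bibitem{HaMc} P. de la Harpe and D. McDuff, {\it Acyclic groups of automorphisms}, Comment. Math. Helv. 58 (1983), 48--71.

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, {\it The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. (2) 48 (1993), 204--218.

\bibitem{Mac} O. Macedo\'nska-Nosalska, {\it The abelian case of Solitar's conjecture on infinite Nielsen transformations}, Canad. Math. Bull. 28 (1985), 223--230.

\bibitem{Mather} J. N. Mather, {\it The vanishing of the homology of certain groups of homeomorphisms}, Topology 10 (1971), 297--298.

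\bibitem{MaMo} S. Matsumoto and S. Morita, {\it Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. 94 (1985), 539--544.

\bibitem{SeTs} V. Sergiescu and T. Tsuboi, {\it A remark on homeomorphisms of the Cantor set}, in: Geometric study of foliations (Tokyo, 1993), World Scientific, 1994, 431--436.

\bibitem{St} J. R. Stallings, {\it Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{To} V. Tolstykh, {\it On the Bergman property for the automorphism groups of relatively free groups}, J. London Math. Soc. (2) 73 (2006), 669--680; arXiv:math/0406586.

\bibitem{To2} V. Tolstykh, {\it The small index property for free nilpotent groups}, arXiv:1111.5635.

\end{thebibliography}

\end{document}
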